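\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}

\title{The exact density that forces binary $PG(t-1,2)$-free matroids to have critical number $t-1$ or $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tidor proved that a simple binary $PG(t-1,2)$-free matroid of rank $r$ with more than $(1-3\cdot2^{-t})2^r$ elements has critical number $t-1$ or $t$. For all $t\geq2$ and $r\geq t+5$ we determine exactly how many elements force this conclusion. The constant $3$ can be replaced by $3+\Delta(r-t)$ and by nothing larger, where $\Delta(j)$ is an explicit function asymptotic to $\sqrt{2/(\pi j)}$. We also show that, in large rank and up to an exponentially small error in the density, the same bound holds when $PG(t-1,2)$ is replaced by any matroid of critical number $t$ that has an element whose deletion lowers the critical number.
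\end{abstract}

\section{Introduction}

All matroids in this paper are simple and binary. A matroid $M$ of \textit{rank} $r(M)$ is identified with a spanning set $E(M)$ of nonzero vectors in $\F_2^{r(M)}$, and $|M|$ is the size of this set. Its \textit{critical number} $\chi(M)$ is the least codimension of a subspace that avoids $E(M)$. We say that $M$ \textit{contains} $N$ if some injective linear map sends $E(N)$ into $E(M)$, and that $M$ is \textit{$N$-free} otherwise. The \textit{projective geometry} $PG(t-1,2)$ consists of all nonzero vectors of $\F_2^t$, and $PG(1,2)$ is called a \textit{triangle}.

We study how dense an $N$-free matroid must be before its critical number is forced to be small. The model is a theorem of Brandt and Thomass\'e \cite{bt}, by which a triangle-free graph on $n$ vertices with minimum degree above $n/3$ is $4$-colorable, and its extension to larger cliques by Goddard and Lyle \cite{gl}.

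Bose and Burton \cite{bb} showed that a $PG(t-1,2)$-free matroid of rank $r\geq t$ has at most $(1-2\cdot2^{-t})2^r$ elements. Three theorems describe the matroids that come close to this bound. In each of them, $M$ is $PG(t-1,2)$-free of rank $r$ and $t\geq 2$.

\begin{thm}[Govaerts and Storme \cite{gs}]
\label{thm:gs}
If $|M|>(1-\frac{11}4\cdot2^{-t})2^r$, then $\chi(M)\leq t-1$.
\end{thm}

\begin{thm}[Tidor \cite{t}]
\label{thm:tidor}
If $|M|>(1-3\cdot2^{-t})2^r$, then $\chi(M)\in\{t-1,t\}$.
\end{thm}

\begin{thm}[Campbell \cite{c}]
\label{thm:campbell}
If $r\geq t$ and $|M|>(1-3\cdot2^{-t})2^r$, then some subspace of codimension $t-2$ meets $E(M)$ in a triangle-free set.
\end{thm}

The case $t=2$ of Theorem \ref{thm:tidor} is due to Bruen and Wehlau \cite{bw}, building on Davydov and Tombak \cite{dt}. Geelen and Nelson \cite{gn} showed that the critical number becomes unbounded if $3$ is replaced by any larger constant. Thus $1-3\cdot2^{-t}$ is the \textit{critical threshold} of $PG(t-1,2)$, the infimum of the densities that force bounded critical number. Their examples approach this density only as the rank grows, which leaves open the correct bound in any given rank.

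We find that bound. Put
\[\gamma_n=2^{-n}\left(\binom n{n/2}-2n-2\right),\qquad \Delta(j)=\min\{\gamma_n : n\text{ even},\ 6\leq n\leq j+1\}\]
for $j\geq5$, and put $\Delta(j)=\gamma_6=\frac3{32}$ for $j<5$. The function $\Delta$ is positive. It equals $\frac3{32}$ for $j\leq70$, and $\Delta(j)\sim\sqrt{2/(\pi j)}$ by Stirling's formula. Our main theorem is as follows.

\begin{thm}
\label{thm:main}
Let $t\geq2$. Every $PG(t-1,2)$-free matroid $M$ of rank $r$ with
\[|M|>\bigl(1-(3+\Delta(r-t))2^{-t}\bigr)2^r\]
satisfies $\chi(M)\in\{t-1,t\}$. For every $r\geq t+5$ there is a $PG(t-1,2)$-free matroid of rank $r$ and critical number at least $t+1$ whose size equals the right-hand side.
\end{thm}

Writing $|M|=(1-y2^{-t})2^r$, we obtain the following table, in which every bound is exact for every $r\geq t+5$.

\begin{center}
\begin{tabular}{c|c|c|c}
$y$ & $<2$ & $<\frac{11}4$ & $<3+\Delta(r-t)$ \\\hline
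$\chi(M)$ & no matroids & $t-1$ & $t-1$ or $t$
\end{tabular}
\end{center}

\begin{rem}
Passing to complements, with $j=r-t$, gives a statement that does not mention the rank: for $j\geq5$, the smallest $PG(j-1,2)$-free matroid with critical number greater than $j$ has exactly $(3+\Delta(j))2^j-1$ elements. For $j\leq4$, that is, for $r\leq t+4$, we prove the bound but do not determine the extremal value.
\end{rem}

The main obstacle is that Theorem \ref{thm:campbell} fails as soon as the density reaches $1-3\cdot2^{-t}$. As noted in \cite{c}, the cycle matroid of $K_5$ is a counterexample for $t=3$, and it gives counterexamples for all larger $t$. We show that the conclusion survives a fixed distance past the threshold when the critical number exceeds $t$.

\begin{thm}[Structure theorem]
\label{thm:structure}
Let $t\geq2$, and let $M$ be a $PG(t-1,2)$-free matroid of rank $r$ with $|M|\geq(1-\frac{31}{10}\cdot2^{-t})2^r$ and $\chi(M)\geq t+1$. Then some subspace of codimension $t-2$ meets $E(M)$ in a triangle-free set.
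\end{thm}

Our proof tolerates small errors, and this lets us forbid other matroids. Call an element of $N$ \textit{critical} if deleting it lowers $\chi(N)$. Projective geometries and odd circuits have critical elements, as does the cycle matroid of $K_{2^{t-1}+1}$.

\begin{thm}
\label{thm:critical}
Let $N$ be a matroid with $\chi(N)=t\geq2$ that has a critical element. There are $\epsilon>0$ and $r_0$ such that every $N$-free matroid $M$ of rank $r\geq r_0$ with
\[|M|>\bigl(1-(3+\Delta(r-t))2^{-t}+2^{-\epsilon r}\bigr)2^r\]
satisfies $\chi(M)\in\{t-1,t\}$.
\end{thm}

In particular, in large rank Theorem \ref{thm:tidor} holds with any such $N$ in place of $PG(t-1,2)$. So the critical threshold of $N$ is at most $1-3\cdot2^{-t}$, which improves the general bound $1-2\cdot2^{-t}$ of \cite{gn}. (For the threshold when $t=2$, see Luo \cite{l}.) If $N$ contains $PG(t-1,2)$, then its threshold equals $1-3\cdot2^{-t}$, and Theorem \ref{thm:critical} is sharp apart from the term $2^{-\epsilon r}$.

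\begin{rem}
\label{rem:lower}
A matroid with $\chi(M)\leq t-2$ has at most $(1-4\cdot2^{-t})2^r$ elements. Hence only the inequality $\chi(M)\leq t$ needs proof in Theorems \ref{thm:main} and \ref{thm:critical}.
\end{rem}

We prove the structure theorem by induction on $t$. Section \ref{sec:4} gives the step for $t\geq4$. It uses the hyperplane count and the doubling construction of \cite{gs,t,c}, a method that goes back to Beutelspacher \cite{b}. Section \ref{sec:3} treats $t=3$ by refining the Fourier-analytic triangle count of \cite{t,c}. In Section \ref{sec:2} we handle triangle-free matroids and deduce Theorem \ref{thm:main}. Section \ref{sec:N} proves Theorem \ref{thm:critical}.

\section{Proof of structure theorem for $t\geq4$}
\label{sec:4}

From now on $G=\F_2^r$ and $E\subseteq G\setminus\{0\}$. We do not require $E$ to span $G$; its critical number is the same in $G$ as in its span. A triangle-free set has density at most $\frac12$ in every subspace. It follows that a set satisfying the hypotheses of Theorem \ref{thm:gs} or \ref{thm:campbell}, or of Theorem \ref{thm:structure} with $t\geq3$, automatically spans. If $L$ is a subspace of codimension $k$, then $\chi(E\cap L)\geq\chi(E)-k$.

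Given $t$, we measure subsets of $G$ by
\[\mu(X)=|X|/2^{r-t},\]
so a subspace of codimension $k$ has measure $2^{t-k}$. This normalization does not change when we pass to a hyperplane and lower $t$ by one. We always write
\[Y=G\setminus E,\quad y=\mu(Y),\quad E_v=E\cap(E+v),\quad c(v)=\mu(Y\cap(Y+v)).\]
The complement of $E_v$ is $Y\cup(Y+v)$, which has measure $2y-c(v)$.

\subsection{Hyperplane intersection}

The error parameter in the next definition is needed only for Theorem \ref{thm:critical}.

\begin{defn}
\label{def:adm}
Let $t\geq3$ and $\eta\geq0$. The set $E$ is \textit{$(t,\eta)$-admissible} if
\begin{enumerate}[(i)]
\item $y+\eta\leq\frac{31}{10}$ and $\chi(E)\geq t+1$;
\item there is a $PG(t-1,2)$-free set $E'\subseteq E$ with $\mu(E\setminus E')\leq\eta$;
\item for each $v\in E$ there is a $PG(t-2,2)$-free set $F_v\subseteq E_v$ with $F_v+v=F_v$ and $\mu(E_v\setminus F_v)\leq\eta$.
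\end{enumerate}
\end{defn}

\begin{prop}
\label{prop:key}
There is an absolute constant $\eta_0\in(0,\frac1{160}]$ such that, for $t\geq3$ and $0\leq\eta\leq\eta_0$, every $(t,\eta)$-admissible set has a hyperplane $H$ with $\mu(Y\setminus H)<1-\eta$.
\end{prop}

We prove this proposition together with Theorem \ref{thm:structure}, which is trivial for $t=2$.

\begin{lem}
\label{lem:step}
Fix $t\geq3$. Proposition \ref{prop:key} for $t$ and Theorem \ref{thm:structure} for $t-1$ imply Theorem \ref{thm:structure} for $t$.
\end{lem}

\begin{proof}
Let $E$ satisfy the hypotheses of Theorem \ref{thm:structure}, and let $v\in E$. Since $v\notin E_v$, a copy of $PG(t-2,2)$ in $E_v$ would span, together with $v$, a copy of $PG(t-1,2)$ in $E$. So $E$ is $(t,0)$-admissible, and some hyperplane $H$ has $|Y\setminus H|<2^{r-t}$.

Suppose that $U\leq H$ has dimension $t-1$ and $U\setminus\{0\}\subseteq E$. Then one of the $2^{r-t}$ cosets of $U$ outside $H$ avoids $Y$, and together with $U$ it gives a copy of $PG(t-1,2)$. Therefore $E\cap H$ is $PG(t-2,2)$-free. As $\chi(E\cap H)\geq t$ and $\mu(Y\cap H)\leq\frac{31}{10}$, the theorem for $t-1$ applies inside $H$.
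\end{proof}

\subsection{Doubling construction}

\begin{lem}
\label{lem:large}
Fix $t\geq4$. Theorem \ref{thm:structure} for $t-1$ implies Proposition \ref{prop:key} for $t$, with any $\eta_0\leq\frac1{160}$.
\end{lem}

\begin{proof}
Suppose that $E$ is $(t,\eta)$-admissible and $\mu(Y\setminus H)\geq1-\eta$ for every hyperplane $H$. A point outside a subspace of codimension $2$ lies outside exactly two of the three hyperplanes containing that subspace. Hence every subspace $L$ satisfies
\begin{equation}
\label{eq:upper}
\mu(Y\cap L)\leq
\begin{cases}
y-(1-\eta)\leq2.1&\text{if }\operatorname{codim}L\geq1,\\
y-\frac32(1-\eta)<1.7&\text{if }\operatorname{codim}L\geq2.
\end{cases}
\end{equation}

Let $v\in E$, and let $\overline F_v$ be the image of $F_v$ in $G/\langle v\rangle$. This set avoids $0$ and is $PG(t-2,2)$-free. We identify subspaces of $G/\langle v\rangle$ with subspaces $L\leq G$ containing $v$. For such $L$, the set $L\setminus E_v$ is the union of $Y\cap L$ and one translate of it, so
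\begin{equation}
\label{eq:lower}
\mu(Y\cap L)\geq\tfrac12\bigl(\mu(L\setminus F_v)-\eta\bigr).
\end{equation}

We claim that no subspace $L$ of codimension $t-3$ meets $\overline F_v$ in a triangle-free set. Such an $L$ would be a proper subspace with $\mu(L)=8$. If $\mu(F_v\cap L)\leq\frac52$, then \eqref{eq:lower} gives $\mu(Y\cap L)\geq\frac{11}4-\eta$. If $\mu(F_v\cap L)>\frac52$, then Theorem \ref{thm:gs} for triangles gives a hyperplane $K$ of $L$ that contains $v$ and avoids $F_v$. This $K$ has codimension $t-2\geq2$, and $\mu(Y\cap K)\geq2-\eta$ by \eqref{eq:lower}. Both cases contradict \eqref{eq:upper}, which proves the claim.

The complement of $F_v$ has measure at most $2y-c(v)+\eta\leq6.2-c(v)$. By the claim and Theorem \ref{thm:campbell} for $t-1$, it has measure at least $6$. Thus
\begin{equation}
\label{eq:small}
c(v)\leq\tfrac15\qquad\text{for all }v\in E.
\end{equation}
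Moreover, $\overline F_v$ has density at least $1-\frac{31}{10}\cdot2^{1-t}$. By the claim and Theorem \ref{thm:structure} for $t-1$, we have $\chi(\overline F_v)\leq t-1$.

Fix $v\in E$ and a subspace $K\ni v$ of codimension $t-1$ that avoids $F_v$. Then $\mu(K)=2$, and $B=Y\cap K$ has measure at least $1-\eta$ by \eqref{eq:lower}. If $w,w',w+w'\in E\cap K$, then \eqref{eq:small} gives
\[2\geq\mu\bigl(B\cup(B+w)\cup(B+w')\bigr)\geq3(1-\eta)-\tfrac35,\]
which is false. So $E\cap K$ is triangle-free. Similarly, $2\geq\mu(B\cup(B+v))\geq2\mu(B)-\frac15$, so $E\cap K$ has density at least $\frac9{20}$ in $K$. Theorem \ref{thm:gs} now gives $\chi(E\cap K)\leq1$. Hence $\chi(E)\leq t$, a contradiction.
\end{proof}

\section{Proof of structure theorem for $t=3$}
\label{sec:3}

By Lemmas \ref{lem:step} and \ref{lem:large}, it remains to prove Proposition \ref{prop:key} for $t=3$. Throughout this section, $E$ is $(3,\eta)$-admissible and $\mu(Y\setminus H)\geq1-\eta$ for every hyperplane $H$. We take $\eta$ sufficiently small, and all implied constants are absolute. Write
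\[y=3+\delta,\qquad\kappa=\tfrac12+2\delta,\]
so that $\delta\leq\frac1{10}$. We will find incompatible lower and upper bounds for $\int_E(c-\kappa)$, where integrals are taken with respect to $\mu$.

For $X\subseteq G$ and a linear form $\xi\colon G\to\F_2$, let $\hat X(\xi)=\int_X(-1)^{\xi(x)}$. Since $\mu(G)=8$, Fourier inversion gives $c(v)=\frac18\sum_\xi\hat Y(\xi)^2(-1)^{\xi(v)}$. It follows that
\begin{gather}
\sum_{\xi\neq0}\hat Y(\xi)^2=y(8-y),\qquad\sum_{\xi:\,\xi(v)=0}\hat Y(\xi)^2=4(y+c(v)),\label{eq:squares}\\
\int_Ec=\frac18\Bigl(y^2(8-y)-\sum_{\xi\neq0}\hat Y(\xi)^3\Bigr).\label{eq:cubes}
\end{gather}

The assumption $\chi(E)\geq4$ enters only through the lower bound in the next lemma.

\begin{lem}
\label{lem:range}
For every $\xi\neq0$ we have $-\frac14-\delta-2\eta\leq\hat Y(\xi)\leq1+\delta+2\eta$.
\end{lem}

\begin{proof}
Let $H=\ker\xi$. Then $\hat Y(\xi)=y-2\mu(Y\setminus H)=2\mu(Y\cap H)-y$, which gives the upper bound. If the lower bound fails, then $\mu(Y\cap H)<\frac{11}8-\eta$, so $E'\cap H$ has density greater than $1-\frac{11}{32}$ in $H$. By Theorem \ref{thm:gs}, some $K\leq H$ with $\mu(K)=1$ avoids $E'$. Then $\mu((Y\cap H)\setminus K)<\frac38$.

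Since $\chi(E)\geq4$, there is some $v\in E\cap K$, and $\mu(H\setminus E_v)<1+2\cdot\frac38=\frac74$. So the triangle-free set $F_v$ contains more than half of $H$, which is impossible.
\end{proof}

Call $v\in E$ \textit{heavy} if $c(v)>\kappa+\eta$. In this case $\mu(F_v)>8-2y+\kappa=\frac52$. By Theorem \ref{thm:gs} we may fix a form $\xi_v$ that equals $1$ on $F_v$. As $F_v+v=F_v$, we have $\xi_v(v)=0$.

\begin{lem}
\label{lem:heavy}
Let $v$ be heavy. Put $\xi=\xi_v$, $Z=Y\setminus\ker\xi$, $z=\mu(Z)$ and $c_Z(v)=\mu(Z\cap(Z+v))$. Then the following hold.
\begin{enumerate}[(i)]
\item $1-\eta\leq z\leq1+\delta+\eta$. In particular, $\delta\geq-2\eta$ and $\hat Y(\xi)\geq1-\delta-2\eta$.
\item $c(v)-\kappa\leq c_Z(v)+\frac32-2z+\eta$.
\item If $\zeta(v)=0$ and $\zeta\notin\{0,\xi\}$, then $\hat Y(\zeta)+\hat Y(\zeta+\xi)\leq2\delta+4\eta$ and $\hat Y(\zeta)\leq\frac14+3\delta+6\eta$.
\item If $\zeta(v)=1$, then $\hat Y(\zeta)-\hat Y(\zeta+\xi)\leq2(z-c_Z(v))$.
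\end{enumerate}
\end{lem}

\begin{proof}
Let $H=\ker\xi$ and $B=Y\cap H$. Since $\mu(E_v\cap H)\leq\eta$, the sets $B$ and $B+v$ cover $H$ up to a set of measure at most $\eta$. So $y-z=\mu(B)\geq2-\eta$, which gives (i). We also obtain
\[\mu(B\cap(B+v))\leq2(y-z)-4+\eta=2+2\delta-2z+\eta\leq2\delta+3\eta.\]
Part (ii) follows because $c(v)=c_Z(v)+\mu(B\cap(B+v))$.

In (iii) the form $\zeta$ is nonzero on $H$, so
\[\hat Y(\zeta)+\hat Y(\zeta+\xi)=2\hat B(\zeta)=\int_H(1_B+1_{B+v}-1)(-1)^{\zeta}\leq\mu(B\cap(B+v))+\eta.\]
This proves the first inequality, and Lemma \ref{lem:range} then gives the second. In (iv) we have
\[\hat Y(\zeta)-\hat Y(\zeta+\xi)=2\hat Z(\zeta)=\int_G(1_Z-1_{Z+v})(-1)^\zeta\leq2(z-c_Z(v)).\qedhere\]
\end{proof}

Part (iii) shows that many terms of \eqref{eq:cubes} nearly cancel in pairs. This is the source of the lower bound.

\begin{prop}
\label{prop:low}
We have $\int_E(c-\kappa)\geq0.82-O(\eta)$.
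\end{prop}

\begin{proof}
By Lemma \ref{lem:range}, $\hat Y(\xi)^3\leq(y-2+2\eta)\hat Y(\xi)^2$ for $\xi\neq0$. So \eqref{eq:squares} and \eqref{eq:cubes} give $\int_Ec\geq\frac14y(8-y)-O(\eta)$, and some $v\in E$ has $c(v)\geq\frac y4-O(\eta)$. Since $\frac y4-\kappa=\frac14(1-7\delta)\geq0.075$, this $v$ is heavy. Hence $\delta\geq-2\eta$ and $c(v)\geq\frac34-O(\eta)$.

Let $\Gamma=\{\zeta:\zeta(v)=0\}\setminus\{0,\xi_v\}$. By \eqref{eq:squares},
\begin{align*}
m:=\sum_{\zeta\in\Gamma}\hat Y(\zeta)^2&\geq4y+3-y^2-(1+\delta)^2-O(\eta)\\
&=5-4\delta-2\delta^2-O(\eta)\geq4.58-O(\eta).
\end{align*}
The set $\Gamma$ splits into pairs $\{\zeta,\zeta+\xi_v\}$. If $\hat Y$ takes the values $p,q$ on such a pair, then Lemma \ref{lem:heavy}(iii) gives
\[p^3+q^3=(p+q)(p^2-pq+q^2)\leq(3\delta+6\eta)(p^2+q^2).\]
Use this estimate on $\Gamma$ and the earlier one on the other nonzero forms. Then \eqref{eq:cubes} gives $\int_Ec\geq\frac14y(8-y)+\frac18(1-2\delta)m-O(\eta)$. Therefore
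\begin{align*}
\int_E(c-\kappa)&\geq(5-\delta)\frac{1-7\delta}4+\frac{(1-2\delta)m}8-O(\eta)\\
&\geq4.9\cdot0.075+0.458-O(\eta)=0.8255-O(\eta).\qedhere
\end{align*}
\end{proof}

\begin{prop}
\label{prop:high}
We have $\int_E(c-\kappa)\leq\frac{13}{16}+O(\eta)$.
\end{prop}

\begin{proof}
Let $\xi_1,\ldots,\xi_s$ be the distinct forms among the $\xi_v$, and let $V_i$ be the set of heavy $v$ with $\xi_v=\xi_i$. The elements that are not heavy contribute at most $8\eta$. Since $1-\delta\geq0.9$ and $\frac14+3\delta\leq0.55$, parts (i) and (iii) of Lemma \ref{lem:heavy} show that
\begin{equation}
\label{eq:one}
\xi_i=0\text{ on }V_i,\qquad\xi_j=1\text{ on }V_i\text{ for all }j\neq i.
\end{equation}
When considering $V_i$, we write $Z=Y\setminus\ker\xi_i$ and $z=\mu(Z)$.

\textbf{Case 1:} $s\leq3$

For $v\in V_i$ we have $c_Z(v)\leq z$ and $\frac34<z<\frac32$. So Lemma \ref{lem:heavy}(ii) gives
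\[c(v)-\kappa\leq\frac{3/2-z}z\,c_Z(v)+\eta.\]
Since $\int_Gc_Z=z^2$, the set $V_i$ contributes at most $z(\frac32-z)+O(\eta)\leq\frac12+O(\eta)$. This settles $s\leq1$. If $s\geq2$, choose $j\neq i$ and split $Z$ into $Z_0$ and $Z_1$ according to the value of $\xi_j$. By \eqref{eq:one},
\[\int_{V_i}c_Z\leq2\mu(Z_0)\mu(Z_1)\leq z^2/2.\]
So each $V_i$ contributes at most $\frac14+O(\eta)$, and the total is at most $\frac34+O(\eta)$.

\textbf{Case 2:} $s\geq4$

Let $v\in V_i$. Choose $j\neq i$, and then $k\notin\{i,j\}$ with $\xi_k\neq\xi_i+\xi_j$. By \eqref{eq:one}, the form $\xi_i+\xi_j$ vanishes on $V_k$, so Lemma \ref{lem:heavy}(iii) gives $\hat Y(\xi_i+\xi_j)\leq\frac14+3\delta+O(\eta)$. Part (iv) with $\zeta=\xi_j$ then gives $z-c_Z(v)\geq\frac38-2\delta-O(\eta)$. By part (ii),
\[c(v)-\kappa\leq\tfrac98+2\delta-z+O(\eta)\leq\tfrac{13}{40}+O(\eta).\]

It now suffices to show that the heavy elements have measure at most $\frac52$. Suppose $\sum_{j\in J}\xi_j=0$ with $J\neq\emptyset$. Evaluating on $V_i$ shows that $|J\setminus\{i\}|$ is even for every $i$. Hence $J=\{1,\ldots,s\}$ and $s$ is odd. So the forms $\xi_j$ have rank at least $s-1$, and they have rank $4$ if $s=4$. All of them are constant on each $V_i$. Therefore $\sum_i\mu(V_i)\leq2$ if $s=4$, and $\sum_i\mu(V_i)\leq8s/2^{s-1}\leq\frac52$ if $s\geq5$.
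\end{proof}

Since $\frac{13}{16}<0.82$, Propositions \ref{prop:low} and \ref{prop:high} contradict each other when $\eta$ is at most some absolute constant $\eta_0>0$. This completes the proofs of Proposition \ref{prop:key} and Theorem \ref{thm:structure}.

\section{Proof of main theorem}
\label{sec:2}

The structure theorem reduces the problem to triangle-free sets. For these we choose a hyperplane containing as few elements as possible and examine a shortest odd circuit in it. Recall that a set of nonzero vectors has critical number at most $1$ exactly when it contains no odd circuit.

\subsection{Odd circuits}

For a hyperplane $H$, let $a_0$ and $a_1$ be the densities of $E$ in $H$ and in $G\setminus H$. When $t=2$ we have $y=4-2(a_0+a_1)$. We begin with the usual eigenvalue bound.

\begin{lem}
\label{lem:hoffman}
If $E$ has density $\alpha>0$ and $|E_v|\leq\beta2^r$ for all $v\in E$, then some hyperplane has $a_1\geq(\alpha-\beta)/(1-\alpha)$.
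\end{lem}

\begin{proof}
Let $\lambda(\xi)=2^{-r}\sum_{x\in E}(-1)^{\xi(x)}$. Then $\sum_{\xi\neq0}\lambda(\xi)^2=\alpha(1-\alpha)$ and
\[\alpha^3+\sum_{\xi\neq0}\lambda(\xi)^3=2^{-2r}\sum_{v\in E}|E_v|\leq\alpha\beta.\]
So some $\xi\neq0$ has $\lambda(\xi)\leq(\beta-\alpha^2)/(1-\alpha)$, and its kernel has $a_1=\alpha-\lambda(\xi)$.
\end{proof}

We use two known results. Kleitman \cite{k} proved that a subset of $\F_2^n$ of Hamming diameter at most $2k<n$ has at most $\sum_{i\leq k}\binom ni$ elements. Geelen \cite{g} proved that a matroid of rank $r$ whose shortest odd circuit has size $g\geq5$ has at most $g2^{r-g+1}$ elements. Part (i) below is close in spirit to Sanders' use of concentration in the cube to find a hyperplane in a sumset \cite{s}.

\begin{lem}
\label{lem:circuit}
Let $H$ be a hyperplane and let $n\geq2$ be even.
\begin{enumerate}[(i)]
\item Let $C\subseteq H$ be a circuit of size $n+1$. If no two elements of $A\subseteq G\setminus H$ have their sum in $C$, then $A$ has density at most $\frac12-\binom n{n/2}2^{-n-1}$ in $G\setminus H$. This is at most $\frac5{16}$ for $n\in\{2,4\}$.
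\item If $n\geq4$ and the shortest odd circuit of $S\subseteq H\setminus\{0\}$ has size $n+1$, then $S$ has density at most $(n+1)2^{-n}$ in $H$. This is at most $\frac7{64}$ for $n\geq6$.
\end{enumerate}
The two bounds add up to $\frac12(1-\gamma_n)$.
\end{lem}

\begin{proof}
As $n$ is even, the vectors of weight at least $n-1$ form a spanning circuit of $\F_2^n$. Choose coordinates on the span of $C$ in which $C$ is this circuit. Then $A$ meets each coset of the span in a set of diameter at most $n-2$, and Kleitman's theorem gives (i). Part (ii) is Geelen's theorem.
\end{proof}

\subsection{Circuits of size five}

Lemma \ref{lem:circuit} is too weak when $n=4$, since $\gamma_4<0$. We exclude this case separately.

\begin{prop}
\label{prop:five}
Let $E$ be triangle-free with density greater than $\frac{29}{128}$, and let $H$ be a hyperplane maximizing $|E\setminus H|$. Then $E\cap H$ has no circuit of size $5$.
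\end{prop}

\begin{proof}
Suppose that $C=\{e_1,\ldots,e_5\}$ is such a circuit, and let $W$ be its span. We will find a better hyperplane than $H$.

The set $W\setminus C=C+C$ consists of $0$ and the ten distinct sums $e_i+e_j$. If $x\in E$, the other elements of $E\cap(x+W)$ have the form $x+e_i+e_j$. The pairs $\{i,j\}$ that occur intersect pairwise, because $E$ is triangle-free. So a coset of $W$ contains at most five elements of $E$, and if it contains five, then they form a set $z+C$ for a unique $z$.

Call a coset of $W$ \textit{inner} if it lies in $H$, and \textit{outer} otherwise. An outer coset with five elements of $E$ is \textit{full}, and the corresponding $z$ is its \textit{center}. Let $a=16a_1$ and $b=16a_0$, and let $f$ be the proportion of outer cosets that are full. Using Lemma \ref{lem:hoffman} with $\beta=0$, we have
\[a+b>\tfrac{29}4,\qquad4.68<\tfrac{464}{99}<a\leq5,\qquad f\geq a-4>0.68.\]
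If $z$ and $z'$ are centers, then $E$ avoids $z+z'+C+C$, so
\begin{equation}
\label{eq:inner}
E\cap(z+z'+W)\subseteq z+z'+C.
\end{equation}
Since $f>\frac12$, every inner coset has the form $z+z'+W$.

Let $D_k$ be the set of inner cosets that contain two elements of $E$ with sum $e_i+e_j$ for some distinct $i,j\neq k$. An inner coset with two elements of $E$ lies in three of the sets $D_k$, and one with more lies in all five. So an inner coset with $m$ elements of $E$ lies in at least a fraction $\frac14(m-1)$ of these sets. After relabeling, the proportion $d$ of inner cosets that lie in $D=D_5$ satisfies
\begin{equation}
\label{eq:d}
d\geq\frac{b-1}4>\frac{25}{16}-\frac a4\geq\frac5{16},\qquad f+d>\frac{3a}4-\frac{39}{16}>\frac{17}{16}.
\end{equation}
Note that $W\in D$.

\textbf{Step 1:} a linear form.

Let $\theta\colon W\to\F_2$ be the linear form with $\theta(e_i)=1$ for $i\leq4$ and $\theta(e_5)=0$. On a full coset with center $z$, define $\sigma(z+w)=\theta(w)$. In each coset in $D$, choose $u$ and distinct $i,j\leq4$ with $u+e_i,u+e_j\in E$, and define $\tau(u+w)=\theta(w)$. If this coset is $z+z'+W$, then \eqref{eq:inner} forces $u\in z+z'+\{0,e_i+e_j\}$. As $\theta(e_i+e_j)=0$, we obtain
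\begin{equation}
\label{eq:cocycle}
\sigma(x)+\sigma(x')=\tau(x+x')
\end{equation}
whenever all three terms are defined.

The set $T=\tau^{-1}(1)$ avoids $0$ and has density $\frac d2>\frac7{64}$ in $H$. The set $\sigma^{-1}(0)$ has density $\frac f2>\frac5{16}$ in $G\setminus H$, and by \eqref{eq:cocycle} no two of its elements have their sum in $T$. Lemma \ref{lem:circuit}(i) shows that $T$ has no circuit of size $3$ or $5$, and then part (ii) shows that it has no odd circuit. Hence some linear form $\zeta$ on $G$ equals $1$ on $T$. Since $e_1,\ldots,e_4\in T$, we have $\zeta=\theta$ on $W$, and so $\zeta=\tau$ on every coset in $D$.

\textbf{Step 2:} we may assume that $\zeta$ vanishes at every center.

Color each full coset by the value of $\zeta$ at its center. By \eqref{eq:cocycle}, two full cosets whose sum lies in $D$ have the same color. Let $Q$ be the span of $D$ in $H/W$. By \eqref{eq:d}, $Q$ has index $1$ or $2$, so the outer cosets form one or two translates of $Q$. It suffices to show that only one color occurs in each translate. Indeed, we can then add to $\zeta$ a form on $G/W$ that vanishes on $Q$ and makes every color $0$.

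Suppose instead that the two color classes $X,X'$ in one translate are both nonempty. Then $X+X'\subseteq Q\setminus D$. Let $R\leq Q$ be the stabilizer of $X+X'$, and let $\nu$ denote cardinality divided by $|Q|$. Kneser's theorem \cite[Theorem 5.5]{tv} gives
\begin{equation}
\label{eq:kneser}
\nu(X)+\nu(X')\leq\nu(X+X')+\nu(R).
\end{equation}

If $Q$ has index $1$, then \eqref{eq:kneser} gives $f\leq1-d+\nu(R)$. So $\nu(R)>\frac1{16}$, and $k=\dim(Q/R)\leq3$. Modulo $R$, the sets $X$ and $X'$ are disjoint, so $k\geq1$, and no edge of the Cayley graph generated by $D$ joins them. This graph contains a spanning $k$-dimensional cube, which cannot be disconnected by deleting fewer than $k$ vertices. Hence $f\leq1-k2^{-k}\leq\frac58$, a contradiction.

If $Q$ has index $2$, then
\[\nu(X)+\nu(X')\geq2f-1\geq2a-9,\qquad\nu(X+X')\leq1-2d<\tfrac a2-\tfrac{17}8.\]
Each of $X,X'$ is no larger than $X+X'$, so $2a-9<a-\frac{17}4$. Thus $a<\frac{19}4$ and $\nu(X+X')<\frac14$. Now $\nu(X+X')$ is a positive multiple of $\nu(R)$, which is a power of $\frac12$. So the right-hand side of \eqref{eq:kneser} is at most $\frac14$. This is a contradiction, since $2a-9>0.36$.

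\textbf{Step 3:} counting the elements of $E\cap\ker\zeta$.

A full coset contains one such element, and by \eqref{eq:inner} an inner coset contains at most one. Since $f+d>1$, any outer coset is the sum of a full coset $z+W$ and a coset $u+W\in D$. Here $z$ is the center and $u$ is as in Step 1, so $\zeta(z+u)=0$. Say that $u+e_1,u+e_2\in E$. Then $E$ avoids $z+u+C+\{e_1,e_2\}$. The only elements of $\ker\theta$ outside $C+\{e_1,e_2\}$ are $e_5$ and $e_3+e_4$. So every outer coset contains at most two elements of $E\cap\ker\zeta$. Altogether,
\[\frac{16\,|E\setminus\ker\zeta|}{|H|}\geq a+b-1-f-2(1-f)\geq2a+b-7>a,\]
contrary to the choice of $H$.
\end{proof}

\subsection{The bound and its sharpness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $E$ is $PG(t-1,2)$-free with $\chi(E)\geq t+1$. We show that $y\geq3+\Delta(r-t)$. We may assume that $y<3+\frac3{32}$.

First let $t=2$, so that $E$ has density greater than $\frac{29}{128}$. Choose $H$ as in Proposition \ref{prop:five}. Since $\chi(E\cap H)\geq2$, the set $E\cap H$ has a shortest odd circuit, say of size $n+1$, and the proposition gives $6\leq n\leq r-1$. Applying Lemma \ref{lem:circuit} to $E\setminus H$ and $E\cap H$, we obtain
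\[y=4-2(a_0+a_1)\geq3+\gamma_n\geq3+\Delta(r-2).\]

For $t\geq3$, Theorem \ref{thm:structure} gives a subspace $L$ of dimension $r-t+2$ such that $E\cap L$ is triangle-free. As $\chi(E\cap L)\geq3$, the case $t=2$ gives $y\geq\mu(Y\cap L)\geq3+\Delta(r-t)$.

For sharpness we use a construction of Geelen and Nelson \cite{gn}. Choose an even $n$ with $6\leq n\leq r-t+1$ and $\gamma_n=\Delta(r-t)$. Writing $|x|$ for Hamming weight, let
\[E_0=\{(1,x):|x|<n/2\}\cup\{(0,x):|x|\geq n-1\}\subseteq\F_2\times\F_2^n.\]
This set spans, and its complement has $(3+\gamma_n)2^{n-1}$ elements. It is triangle-free, since two of its elements with the same first coordinate sum to some $(0,x)$ with $|x|\leq n-2$.

To see that $\chi(E_0)\geq3$, let $\phi\colon\F_2\times\F_2^n\to\F_2^2$ be linear and put $\psi(x)=\phi(0,x)$. If $\psi$ has rank at most $1$, then its kernel contains a vector of weight at least $n-1$. If $\psi$ has rank $2$, then $\psi(x)=\phi(1,0)$ for some $x$ with $|x|\leq2<n/2$. In both cases $\ker\phi$ meets $E_0$.

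Finally, take $L\leq G$ of codimension $t-2$ and a linear surjection $\pi\colon L\to\F_2\times\F_2^n$. Set $E=(G\setminus L)\cup\pi^{-1}(E_0)$. This set spans $G$ and has $y=3+\gamma_n$. Every $t$-dimensional subspace meets $L$ in dimension at least $2$, so $E$ is $PG(t-1,2)$-free. A subspace that avoids $E$ lies in $L$ and has codimension at least $3$ there, so $\chi(E)\geq t+1$.
\end{proof}

\begin{rem}
Theorem \ref{thm:structure} also applies when $y=3+\Delta(r-t)$, and then the argument gives $Y\subseteq L$. So every extremal matroid consists of an extremal triangle-free matroid in a subspace of codimension $t-2$, together with all vectors outside that subspace.
\end{rem}

\section{Forbidden matroids with a critical element}
\label{sec:N}

For $\ell\geq1$, let $B(\ell,t)$ be the matroid $(P\setminus W)\cup\{e\}$, where $W\leq P$ are spaces of dimensions $\ell$ and $\ell+t-1$, and $e\in W\setminus\{0\}$. If $\chi(N)=t$ and $e$ is a critical element of $N$, then some subspace of codimension $t-1$ meets $E(N)$ in $e$ alone. So $N$ is contained in some $B(\ell,t)$, and it suffices to prove Theorem \ref{thm:critical} for these matroids. Note that $B(\ell+1,t)$ contains $B(\ell,t)$.

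The next two lemmas are standard; see \cite{bq} for the first and \cite{l,llnn} for results like the second. We include short proofs of the forms we need.

\begin{lem}
\label{lem:cube}
A subset $X$ of $\F_2^n$ with density $\rho>2\cdot2^{-(n-\ell)/2^\ell}$ contains an affine subspace of dimension $\ell$.
\end{lem}

\begin{proof}
Starting from $X_0=X$, we construct sets $X_j\subseteq X$ of density at least $2(\rho/2)^{2^j}$, each invariant under a $j$-dimensional subspace $W_j$. For $j<\ell$ we have $|X_j|\geq2^{j+1}$, so at least half of the ordered pairs from $X_j$ have their sum outside $W_j$. Hence some $w\notin W_j$ has $|X_j\cap(X_j+w)|\geq|X_j|^2/2^{n+1}$, and we take this intersection as $X_{j+1}$.
\end{proof}

\begin{lem}
\label{lem:removal}
Fix $s\geq2$, $\ell\geq1$ and $\rho>0$, and let $n$ be sufficiently large. Suppose that $X\subseteq\F_2^n\setminus\{0\}$ cannot be made $PG(s-1,2)$-free by deleting at most $\rho2^n$ elements. Then $X\supseteq P\setminus W$ for some subspaces $W\leq P$ of dimensions $\ell$ and $\ell+s$.
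\end{lem}

\begin{proof}
The removal lemma for linear systems \cite{ksv} says the following. If a fixed system has an $s$-dimensional solution space over $\F_q$, and a subset of $\F_q$ contains $o(q^s)$ solutions, then deleting $o(q)$ of its elements destroys all of them. Apply this with $q=2^n$ to the equations $x_u+x_{u'}=x_{u+u'}$, where $u,u'$ range over distinct nonzero vectors of $\F_2^s$. We find $\beta=\beta(s,\rho)>0$ such that at least $\beta2^{sn}$ linear maps $\F_2^s\to\F_2^n$ send every nonzero vector into $X$.

Regard these maps as words of length $n$ over the alphabet $\F_2^s$, one letter for each row of the matrix. By the multidimensional density Hales--Jewett theorem \cite{fk}, for large $n$ any set of words of density $\beta$ contains an $\ell$-dimensional combinatorial subspace. Let $W$ be spanned by the indicator vectors of its $\ell$ disjoint wildcard sets. The combinatorial subspace consists of the maps $\phi+\psi$, where $\phi$ is fixed and $\psi\colon\F_2^s\to W$ is an arbitrary linear map. Thus $\phi(u)+W\subseteq X$ for all $u\neq0$. As $0\notin X$, the space $P=\phi(\F_2^s)+W$ has dimension $\ell+s$.
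\end{proof}

The following lemma replaces the coset count in Lemma \ref{lem:step}.

\begin{lem}
\label{lem:descend}
For $t\geq3$, $\ell\geq1$ and $\eta>0$ there is an $\ell'$ with the following property. If $E$ is $B(\ell,t)$-free and $H$ is a hyperplane with $\mu(Y\setminus H)<1-\eta$, then $E\cap H$ is $B(\ell',t-1)$-free.
\end{lem}

\begin{proof}
Suppose that $(P\setminus W)\cup\{e\}$ is a copy of $B(\ell',t-1)$ in $E\cap H$. Let $U$ be spanned by $e$ and a complement of $W$ in $P$, so that $\dim U=t-1$. Of the $2^{r-t}$ cosets of $U$ outside $H$, a proportion greater than $\eta$ are contained in $E$. By averaging, the same holds within some coset of $P$ outside $H$.

Since $\dim(P/U)=\ell'-1$, Lemma \ref{lem:cube} applies if $\ell'$ is large. It gives $x\notin H$ and $U\leq P'\leq P$ with $\dim(P'/U)=\ell-1$ and $x+P'\subseteq E$. The space $W'=P'\cap W$ has dimension $\ell$ and contains $e$. Every vector of $P'+\langle x\rangle$ outside $W'$ lies in $E$, so $E$ contains $B(\ell,t)$.
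\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We prove the following by induction on $t$. For every $\ell$ there is an $\epsilon>0$ such that, for large $r$, every $B(\ell,t)$-free set $E$ with $\chi(E)\geq t+1$ has
\[y\geq3+\Delta(r-t)-2^{-\epsilon r}.\]
Together with Remark \ref{rem:lower}, this implies the theorem. We may assume that $y\leq3+\Delta(r-t)$.

Let $t=2$ and $v\in E$. If $E_v$ contained an affine subspace $x+W$ of dimension $\ell$, then $v$ and $x+W+\langle v\rangle$ would give a copy of $B(\ell,2)$. So Lemma \ref{lem:cube} gives $|E_v|\leq\beta2^r$, where $\beta=2\cdot2^{-(r-\ell)/2^\ell}$. Since $E$ has density at least $\frac14-o(1)$, Lemma \ref{lem:hoffman} gives a hyperplane $H$ with $a_1\geq\frac13-o(1)$.

Let $C$ be a shortest odd circuit of $E\cap H$, of size $n+1\leq r$. Delete from $E\setminus H$ the sets $E_v$ for $v\in C$. What remains has density at least $a_1-2r\beta>\frac5{16}$ in $G\setminus H$, and no two of its elements have their sum in $C$. Lemma \ref{lem:circuit} shows that $n\geq6$ and $a_0+a_1-2r\beta\leq\frac12(1-\gamma_n)$. Hence $y\geq3+\Delta(r-2)-4r\beta$, as required.

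Now let $t\geq3$. We check that $E$ is $(t,\eta_0)$-admissible when $r$ is large. Condition (i) of Definition \ref{def:adm} holds because $\frac3{32}+\frac1{160}=\frac1{10}$. If (ii) fails, then Lemma \ref{lem:removal} with $s=t$ gives $P\setminus W\subseteq E$ with $\dim(P/W)=t$. Enlarging $W$ by one vector of $P\setminus W$ exhibits a copy of $B(\ell+1,t)$. If (iii) fails for $v$, apply Lemma \ref{lem:removal} with $s=t-1$ to the image of $E_v$ in $G/\langle v\rangle$. The preimage of the resulting set $P\setminus W$, together with $v$, is again a copy of $B(\ell+1,t)$. So all three conditions hold.

Proposition \ref{prop:key} now gives a hyperplane $H$ with $\mu(Y\setminus H)<1-\eta_0$. By Lemma \ref{lem:descend}, the set $E\cap H$ is $B(\ell',t-1)$-free for some $\ell'$ independent of $r$, and $\chi(E\cap H)\geq t$. The induction hypothesis gives
\[y\geq\mu(Y\cap H)\geq3+\Delta(r-t)-2^{-\epsilon'(r-1)}\]
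for some $\epsilon'>0$ independent of $r$, which completes the induction.
\end{proof}

\end{document}
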